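\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{mathabx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letterlemma}{Lemma}
\renewcommand{\theletterlemma}{\Alph{letterlemma}}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\Dd}{\widecheck{\mathcal{D}}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\om}{\omega}
\newcommand{\omg}{\widehat{\omega}}
\newcommand{\mug}{\widehat{\mu}}
\newcommand{\nug}{\widehat{\nu}}
\newcommand{\etag}{\widehat{\eta}}

\begin{document}

\title[A short proof of the fractional Littlewood-Paley formula]
{A short proof of the Littlewood-Paley formula for fractional derivatives on Bergman spaces}
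\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{26A33, 30H20}

\begin{abstract}
Let $\DDD$ be the class of two-sided doubling radial weights on the unit disc $\D$, and let $D^\mu$ be the fractional derivative induced by $\mu\in\DDD$. Pel\'aez and de la Rosa proved that, for $0<p<\infty$ and a radial weight $\om$, the formula
$$
\int_\D|f(z)|^p\om(z)\,dA(z)\asymp\int_\D|D^\mu f(z)|^p\left[\int_{|z|}^1\mu(s)\,ds\right]^p\om(z)\,dA(z)
$$
is valid for all analytic $f$ exactly when $\om\in\DDD$. We give a short, self-contained proof of this theorem and of its one-sided companion.

Both halves of the formula come from integrating a single inequality for integral means and absorbing one term. That inequality needs only subharmonicity, Cauchy's estimates and Fourier inversion. No function or norm is decomposed into blocks, and all exponents $p$ are treated at once.
\end{abstract}

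\maketitle

\section{Introduction}

Write $\Hol(\D)$ for the set of analytic functions $f(z)=\sum_{n\ge0}\widehat f(n)z^n$ on the unit disc $\D$. For $0<p<\infty$, their integral means
$$
M_p(r,f)=\left(\frac1{2\pi}\int_0^{2\pi}|f(re^{i\theta})|^p\,d\theta\right)^{1/p},\quad 0\le r<1,
$$
are nondecreasing in $r$. It will be convenient to put $M_p(r,f)=0$ for $r<0$. By a radial weight we mean a nonnegative $\om\in L^1([0,1))$ whose tails $\omg(r)=\int_r^1\om(s)\,ds$ are positive for all $0\le r<1$. Its moments are $\om_x=\int_0^1s^x\om(s)\,ds$, $x\ge0$. We regard $\om$ and $\omg$ also as radial functions on $\D$. With $dA$ the normalized area measure, the Bergman space $A^p_\om$ is formed by those $f\in\Hol(\D)$ for which
$$
\|f\|_{A^p_\om}^p=\int_\D|f(z)|^p\om(z)\,dA(z)=2\int_0^1M_p^p(r,f)\,r\om(r)\,dr<\infty .
$$

For $r<1$ and $K>0$ set
$$
r_K=1-\frac{1-r}{K},\qquad\text{so that}\quad r_2=\frac{1+r}2,\quad r_{1/K}=1-K(1-r).
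$$
The class $\DD$ is defined by the requirement that $\omg(r)\le C\omg(r_2)$ on $[0,1)$ for some $C>1$, and the class $\Dd$ by the requirement that $\omg(r)\ge C\omg(r_K)$ on $[0,1)$ for some $C,K>1$. Their intersection is denoted by $\DDD$. Pel\'aez and R\"atty\"a \cite[Theorems~5 and~6]{PR} showed that the Littlewood-Paley formula
$$
\|f\|_{A^p_\om}^p\asymp\int_\D|f^{(n)}(z)|^p(1-|z|)^{np}\om(z)\,dA(z)+\sum_{j=0}^{n-1}|f^{(j)}(0)|^p,\quad f\in\Hol(\D),
$$
characterizes $\DDD$, and that its half ``$\gtrsim$'' characterizes $\DD$. The weights for which the other half holds were identified recently by R\"atty\"a and Wang \cite{RW}.

Derivatives of fractional order were studied in this context, for standard weights, by Hardy and Littlewood \cite{HL} and by Flett \cite{Flett}. Pel\'aez and de la Rosa \cite{PdR} considered the fractional derivative induced by a weight $\mu\in\DD$,
$$
D^\mu f(z)=\sum_{n=0}^\infty\frac{\widehat f(n)}{\mu_{2n+1}}z^n,\quad z\in\D,
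$$
a relative of the operators of Per\"al\"a \cite{Perala}. Their main result \cite[Theorem~1]{PdR} is the following.

\begin{theorem}[Pel\'aez and de la Rosa]\label{th:main}
Fix $0<p<\infty$ and $\mu\in\DDD$. A radial weight $\om$ satisfies
\begin{equation}\label{eq:LP}
\|f\|_{A^p_\om}^p\asymp\int_\D|D^\mu f(z)|^p\mug(z)^p\om(z)\,dA(z),\quad f\in\Hol(\D),
\end{equation}
if and only if $\om\in\DDD$.
\end{theorem}

It has a one-sided companion \cite[Theorem~2]{PdR}.

\begin{theorem}[Pel\'aez and de la Rosa]\label{th:upper}
Fix $0<p<\infty$ and $\mu\in\DDD$. A radial weight $\om$ satisfies
\begin{equation}\label{eq:upper}
\int_\D|D^\mu f(z)|^p\mug(z)^p\om(z)\,dA(z)\lesssim\|f\|_{A^p_\om}^p,\quad f\in\Hol(\D),
\end{equation}
if and only if $\om\in\DD$.
\end{theorem}

The aim of this note is to prove both theorems briefly and from first principles.

In \cite{PdR}, sufficiency rests on the $H^p$ theory of smooth Ces\`aro polynomials. These polynomials, together with an estimate for lacunary series, yield a bound for $M_p(r,D^\mu f)$ that extends one of Pavlovi\'c and Pel\'aez \cite{PP}, and hence \eqref{eq:upper}. The opposite inequality needs a second argument, which combines an integrability theorem for power series with nonnegative coefficients, block decompositions of two Bergman norms, and a multiplier estimate on each block. Both arguments separate $p\le1$ from $p>1$. Necessity passes through a further class of weights $\mathcal M$ and invokes two theorems of \cite{PR}, namely a description of $\mathcal M$ and the identity $\DDD=\DD\cap\mathcal M$. A two-weight version of the formula was later obtained by Per\"al\"a, R\"atty\"a and Wang \cite{PRW}. We know that paper only through accounts such as the one in \cite{ZG}, so our comparison of methods is with \cite{PdR}.

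None of these tools is used below. We treat $D^\mu$ and its inverse on the same footing, as coefficient multipliers $g(z)=\sum\lambda(n)\widehat f(n)z^n$, and prove in Proposition~\ref{pr:means} that
\begin{equation}\label{eq:keyintro}
M_p^p(r,g)\le A\,M_p^p(r_{1/K},g)+C_K\,\lambda\Big(\frac1{1-r}\Big)^pM_p^p(r_2,f),\quad K>1.
\end{equation}
The point is that $A$ does not depend on $K$. After integration against a weight in $\Dd$, the first term on the right can therefore be absorbed by the left-hand side. The choices $\lambda(x)=1/\mu_{2x+1}$ and $\lambda(x)=\mu_{2x+1}$ then give the two halves of \eqref{eq:LP}. For necessity we test on monomials, as is done in \cite{PdR,PR}. We then observe that the moments of $\mug^p\om$ must be doubling too. This turns the information on moments into information on tails, and makes the class $\mathcal M$ unnecessary.

The devices behind \eqref{eq:keyintro} are classical. Differences of high order along a semigroup, here that of dilations, are a standard way to suppress low frequencies \cite{BB}, and Lemma~\ref{le:rotations} is a single-scale form of the maximal function technique of Fefferman and Stein \cite{FS} and Peetre \cite{Peetre}. Antecedents of the other lemmas are indicated where they are stated.

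Throughout, $a\lesssim b$ (or $b\gtrsim a$) means that $a\le Cb$ with $C$ depending only on the fixed data, such as $p$ and the weights. We write $a\asymp b$ when $a\lesssim b\lesssim a$.

\section{Preliminary results}

\subsection{Radial weights}

Iterating the definition, we see that $\eta\in\Dd$ if and only if for every $\varepsilon>0$ there is $K>1$ such that
\begin{equation}\label{eq:check}
\etag(r_K)\le\varepsilon\,\etag(r),\quad 0\le r<1.
\end{equation}
The following description of $\DD$ is essentially contained in \cite[Lemma~2.1]{Pel}. We include its proof.

\begin{letterlemma}\label{le:moments}
For a radial weight $\eta$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\eta\in\DD$;
\item[(ii)] there is $L\ge1$ such that $\eta_x\lesssim\etag(1-L/x)$ for $x\ge L$;
\item[(iii)] $\eta_x\lesssim\eta_{2x}$ for $x\ge1$.
\end{itemize}
When they hold,
\begin{equation}\label{eq:momtail}
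\eta_x\asymp\etag(1-1/x),\quad x\ge1.
\end{equation}
\end{letterlemma}

\begin{proof}
All the estimates are trivial for bounded $x$. For every radial weight and every $L\ge1$,
\begin{equation}\label{eq:trivial}
\eta_x\ge\eta_{2x}\ge(1-L/x)^{2x}\,\etag(1-L/x)\ge16^{-L}\,\etag(1-L/x),\quad x\ge2L,
\end{equation}
so (ii) implies (iii).

If (i) holds, iteration gives $\alpha>0$ such that $\etag(s)\lesssim(1+x(1-s))^\alpha\,\etag(1-1/x)$ for $0\le s<1$ and $x\ge1$. As $s^{x-1}\le e^{1-x(1-s)}$, the substitution $y=x(1-s)$ yields
$$
\eta_x=x\int_0^1s^{x-1}\etag(s)\,ds\lesssim\etag(1-1/x)\int_0^\infty(1+y)^\alpha e^{-y}\,dy,
$$
which is (ii) with $L=1$.

Suppose that (iii) holds with constant $C$, and fix $L\ge1$ with $Ce^{-L}\le\frac12$. Splitting the integral at $1-1/x$, we get
$$
\eta_{2Lx}\le\etag(1-1/x)+e^{-L}\eta_{Lx}\le\etag(1-1/x)+\tfrac12\eta_{2Lx}.
$$
Thus $\eta_x\lesssim\eta_{2Lx}\le2\etag(1-1/x)$. Together with \eqref{eq:trivial} this proves \eqref{eq:momtail}, and \eqref{eq:momtail} turns (iii) into (i).
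\end{proof}

Inequalities between tails extend at once to integrals of monotone functions.

\begin{lemma}\label{le:monotone}
Let $\eta$ be a radial weight, and let $u:(-\infty,1)\to[0,\infty)$ be nondecreasing and zero on $(-\infty,0)$. Then, with constants independent of $u$:
\begin{itemize}
\item[(i)] if \eqref{eq:check} holds, then $\int_0^1u(r_{1/K})\eta(r)\,dr\le\varepsilon\int_0^1u(r)\eta(r)\,dr$;
\item[(ii)] if $\eta\in\DD$, then $\int_0^1u(r_2)\eta(r)\,dr\lesssim\int_0^1u(r)\eta(r)\,dr$;
\item[(iii)] for fixed $c>0$, $\int_0^1u(r)r^c\eta(r)\,dr\asymp\int_0^1u(r)\eta(r)\,dr$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $u=\int_0^\infty\chi_{\{u>y\}}\,dy$, we may assume that $u=\chi_{(s,1)}$ with $0\le s<1$. Put $b=\max\{s,\frac12\}$. The left-hand side equals $\etag(s_K)\le\varepsilon\etag(s)$ in (i), and $\etag(2b-1)\lesssim\etag(b)\le\etag(s)$ in (ii). In (iii) it lies between $2^{-c}\etag(b)$ and $\etag(s)$, and $\etag(b)/\etag(s)\ge\etag(\frac12)/\etag(0)$.
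\end{proof}

In particular, by (iii), every radial weight satisfies
\begin{equation}\label{eq:shift}
\|f\|_{A^p_\eta}^p\asymp\int_0^1M_p^p(r,f)\eta(r)\,dr\qquad\text{and}\qquad\eta_{x+p}\asymp\eta_x,\quad x\ge1.
\end{equation}

\subsection{Symbols}

We call $\lambda:[0,\infty)\to[0,\infty)$ a \emph{symbol} if it is positive and $C^\infty$ on $(0,\infty)$ and there are constants $C_j$ such that
$$
|\lambda^{(j)}(x)|\le C_j\,x^{-j}\lambda(x),\quad x>0,\quad j\in\N.
$$
For $c>0$, the function $\lambda(cx)$ is then a symbol with the same constants. By Leibniz's rule, a product of symbols is a symbol, with constants depending only on those of the factors. The same rule applied to $\lambda\cdot(1/\lambda)=1$ shows, by induction on $j$, that $1/\lambda$ is a symbol if $\lambda(0)>0$. Integrating the bound for $\lambda'/\lambda$ we obtain, with $a=C_1$,
\begin{equation}\label{eq:growth}
\lambda(xy)\le\max\{x,1/x\}^a\,\lambda(y),\quad x,y>0.
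\end{equation}
So $\lambda(n)$ grows at most polynomially, and the operator
$$
T_\lambda f(z)=\sum_{n=0}^\infty\lambda(n)\widehat f(n)z^n
$$
maps $\Hol(\D)$ into itself. One example of a symbol is $1-e^{-x}$, because $x^j\le j!\,(e^x-1)$. The other examples we need come from moments. Derivative estimates of this kind are also used by Li and Wang \cite{LW} to study Bergman kernels.

\begin{lemma}\label{le:symbol}
If $\mu\in\DD$, then $\kappa(x)=\mu_{2x+1}$ and $1/\kappa$ are symbols, and $\kappa\big(\frac1{1-r}\big)\asymp\mug(r)$ for $0\le r<1$.
\end{lemma}

\begin{proof}
Since $s^x(\log\frac1s)^j\le j!\,x^{-j}$ for $0<s<1$,
$$
|\kappa^{(j)}(x)|=2^j\int_0^1s^{2x+1}\Big(\log\frac1s\Big)^j\mu(s)\,ds\le2^jj!\,x^{-j}\mu_{x+1},\quad x>0,
$$
and $\mu_{x+1}\lesssim\mu_{2x+2}\le\kappa(x)$ by Lemma~\ref{le:moments}. The same lemma gives $\kappa(x)\asymp\mu_x\asymp\mug(1-1/x)$ for $x\ge1$.
\end{proof}

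From now on $\kappa$ has this meaning, so $D^\mu=T_{1/\kappa}$ and $T_\kappa D^\mu f=f$. We also write
$$
\nu=\mug^p\om .
$$
This is a radial weight, and the integral in \eqref{eq:LP} and \eqref{eq:upper} equals $\|D^\mu f\|_{A^p_\nu}^p$.

\section{Proof of Theorem~\ref{th:upper}}

Our first lemma bounds an average of rotations of $f$. It plays the role of Minkowski's integral inequality, but is valid for every $p$.

\begin{lemma}\label{le:rotations}
Let $0<p<\infty$, and let $\rho,t>0$ satisfy $\rho e^t<1$. If $\psi$ is measurable and $B=\int_\RR|\psi(\xi)|(1+\xi^2)^{1/p}\,d\xi<\infty$, then
$$
\frac1{2\pi}\int_0^{2\pi}\left|\int_\RR\psi(\xi)f(\rho e^{i(\theta+t\xi)})\,d\xi\right|^pd\theta\le2\pi B^pM_p^p(\rho e^t,f),\quad f\in\Hol(\D).
$$
\end{lemma}

\begin{proof}
Set
$$
G(\theta)=\int_{-1}^1\int_\RR\frac{|f(\rho e^{i\theta+t(u+iv)})|^p}{1+v^2}\,dv\,du .
$$
The numerator is a subharmonic function of $u+iv$, and $1+v^2\le3(1+\xi^2)$ on the disc with centre $i\xi$ and radius $1$. The sub-mean value inequality on this disc gives
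$$
|f(\rho e^{i(\theta+t\xi)})|^p\le\tfrac3\pi(1+\xi^2)G(\theta)\le(1+\xi^2)G(\theta).
$$
Hence the integral over $\RR$ in the statement has modulus at most $B\,G(\theta)^{1/p}$. By Fubini's theorem, the mean of $G$ over $[0,2\pi]$ is $\pi\int_{-1}^1M_p^p(\rho e^{tu},f)\,du\le2\pi M_p^p(\rho e^t,f)$.
\end{proof}

We can now prove the central inequality \eqref{eq:keyintro}.

\begin{proposition}\label{pr:means}
Let $0<p<\infty$ and let $\lambda$ be a symbol. There is $A=A(\lambda,p)>0$ with the following property. For each $K>1$ there is $C_K=C(\lambda,p,K)$ such that
\begin{equation}\label{eq:key}
M_p^p(r,T_\lambda f)\le A\,M_p^p(r_{1/K},T_\lambda f)+C_K\,\lambda\Big(\frac1{1-r}\Big)^pM_p^p(r_2,f)
\end{equation}
for all $0\le r<1$ and $f\in\Hol(\D)$.
\end{proposition}

\begin{proof}
Take $a$ from \eqref{eq:growth}, fix integers $N>1+2/p$ and $m>N+2a$, and put $A=m2^{mp}$. Write $g=T_\lambda f$ and $t=(1-r)/4$, so that $r_2=r+2t$. In this proof the implicit constants depend only on $\lambda$, $p$ and $K$.

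\medskip
\noindent\textbf{Case 1: $K(1-r)\le\frac12$.} Let $q=e^{-8Kt}$. Since $e^{-2y}\le1-y$ on $[0,\frac12]$, we have $q\le r_{1/K}$. Consider the $m$-th difference
$$
h(z)=\sum_{j=0}^m(-1)^j\binom mj g(q^jz)=\sum_{n=1}^\infty(1-q^n)^m\lambda(n)\widehat f(n)z^n .
$$
Solving for the term $j=0$ gives $|g(z)|\le2^m\max\{|h(z)|,|g(qz)|,\dots,|g(q^mz)|\}$, whence
\begin{equation}\label{eq:split}
M_p^p(r,g)\le A\,M_p^p(r_{1/K},g)+2^{mp}M_p^p(r,h).
\end{equation}

To estimate $h$ we express it as an average of rotations of $f$. Define
$$
\varphi(x)=(1-e^{-8Kx})^m\lambda(x/t)\,e^{-x}\quad\text{for }x>0,\qquad\varphi(x)=0\quad\text{for }x\le0.
$$
The factor $(1-e^{-8Kx})^m\lambda(x/t)$ is a symbol whose constants do not depend on $t$. By \eqref{eq:growth} and the inequality $m>2a$, it is at most
$$
\min\{1,8Kx\}^m\max\{x,1/x\}^a\lambda(1/t)\le(8K)^m\lambda(1/t)\,x^{m-a}.
$$
Leibniz's rule therefore yields
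$$
|\varphi^{(j)}(x)|\lesssim\lambda(1/t)\,x^{m-a}(1+x^{-N})\,e^{-x},\quad x>0,\quad 0\le j\le N.
$$
As $m-a>N$, these derivatives tend to $0$ at the origin. Thus $\varphi\in C^N(\RR)$ and $\|\varphi^{(j)}\|_{L^1(\RR)}\lesssim\lambda(1/t)$ for $0\le j\le N$. Integration by parts shows that $\psi(\xi)=\frac1{2\pi}\int_\RR\varphi(x)e^{-ix\xi}\,dx$ satisfies $|\psi(\xi)|\lesssim\lambda(1/t)(1+|\xi|)^{-N}$. By the choice of $N$ and \eqref{eq:growth},
$$
\int_\RR|\psi(\xi)|(1+\xi^2)^{1/p}\,d\xi\lesssim\lambda(1/t)\lesssim\lambda\Big(\frac1{1-r}\Big).
$$
Put $\rho=re^t$. Then $\rho e^t=re^{(1-r)/2}\le\sqrt r\le r_2$, and Fourier inversion gives
$$
h(re^{i\theta})=\sum_{n=0}^\infty\varphi(nt)\widehat f(n)\rho^ne^{in\theta}=\int_\RR\psi(\xi)f(\rho e^{i(\theta+t\xi)})\,d\xi ,
$$
where sum and integral may be interchanged by absolute convergence. By Lemma~\ref{le:rotations}, $M_p(r,h)\lesssim\lambda\big(\frac1{1-r}\big)M_p(r_2,f)$. Inserting this in \eqref{eq:split} proves \eqref{eq:key}.

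\medskip
\noindent\textbf{Case 2: $K(1-r)>\frac12$.} Now $t>\frac1{8K}$, and crude estimates suffice. By subharmonicity, $|f|\lesssim M_p(r+2t,f)$ on the circle of radius $r+t$. Since $r/(r+t)\le1-t$, Cauchy's estimates give
$$
M_p(r,g)\le\sum_{n=0}^\infty\lambda(n)|\widehat f(n)|r^n\lesssim M_p(r_2,f)\sum_{n=0}^\infty\lambda(n)\Big(1-\frac1{8K}\Big)^n\lesssim M_p(r_2,f).
$$
This implies \eqref{eq:key}, because $\lambda\big(\frac1{1-r}\big)\ge\min_{[1,2K]}\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Let $\om\in\DD$. Put $U(r)=\mug(r)^pM_p^p(r,D^\mu f)$ for $0\le r<1$, and $U(r)=0$ for $r<0$. Let $A$ correspond to $\lambda=1/\kappa$ in Proposition~\ref{pr:means}. Since $\mu\in\Dd$, we can choose $K$ so that $A\mug(s_K)^p\le\frac12\mug(s)^p$ for $0\le s<1$. Multiplying \eqref{eq:key} by $\mug(r)^p$ and using Lemma~\ref{le:symbol}, we obtain
$$
U(r)\le\tfrac12U(r_{1/K})+CM_p^p(r_2,f),\quad 0\le r<1.
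$$
For $R<1$ the function $U$ is bounded on $[0,R]$, so taking the supremum over this interval gives $U(R)\le2CM_p^p(R_2,f)$. Integrate against $\om$. Then \eqref{eq:upper} follows from Lemma~\ref{le:monotone}(ii) and \eqref{eq:shift}.

For the converse, let $x\ge1$ and take the integer $n\ge0$ with $np+1\le x<np+p+1$. By \eqref{eq:shift} for $\om$ and $\nu$, and Lemma~\ref{le:moments}(iii) for $\mu$,
\begin{equation}\label{eq:test}
\frac{\|D^\mu z^n\|_{A^p_\nu}^p}{\|z^n\|_{A^p_\om}^p}=\frac{\nu_{np+1}}{\mu_{2n+1}^p\,\om_{np+1}}\asymp\frac{\nu_x}{\mu_x^p\,\om_x}.
\end{equation}
Thus \eqref{eq:upper} and \eqref{eq:momtail} imply that $\nu_x\le C\mug(1-1/x)^p\om_x$ for $x\ge1$. Since $\mu\in\Dd$, there is $L>1$ such that $C\mug(r_L)^p\le\frac12\mug(r)^p$ on $[0,1)$. For $x\ge L$ take $r=1-L/x$, so that $r_L=1-1/x$. As $\mug$ is nonincreasing,
$$
\om_x\le\omg(r)+\int_0^rs^x\om(s)\,ds\le\omg(r)+\frac{\nu_x}{\mug(r)^p}\le\omg(r)+\frac12\om_x .
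$$
Hence $\om_x\le2\omg(1-L/x)$, and $\om\in\DD$ by Lemma~\ref{le:moments}.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

Integration of \eqref{eq:key} gives a norm inequality that contains both halves of \eqref{eq:LP}.

\begin{proposition}\label{pr:norm}
Let $0<p<\infty$, $\eta\in\Dd$ and $\sigma\in\DD$. If $\lambda$ is a symbol such that $\lambda\big(\frac1{1-r}\big)^p\eta(r)\lesssim\sigma(r)$ on $[0,1)$, then
$$
\|T_\lambda f\|_{A^p_\eta}\lesssim\|f\|_{A^p_\sigma},\quad f\in\Hol(\D).
$$
\end{proposition}

\begin{proof}
Choose $K$ so that \eqref{eq:check} holds with $\varepsilon=1/(2A)$, and let $I=\int_0^1M_p^p(r,T_\lambda f)\eta(r)\,dr$. Integrating \eqref{eq:key} against $\eta$, and applying Lemma~\ref{le:monotone}(i) to $\eta$ and Lemma~\ref{le:monotone}(ii) to $\sigma$, we get
$$
I\le\frac12I+C\int_0^1M_p^p(r,f)\sigma(r)\,dr .
$$
By \eqref{eq:shift}, this proves the assertion whenever $I<\infty$, and in particular for the dilations $f(\tau z)$, $0<\tau<1$. Since $T_\lambda$ commutes with dilations, the general case follows by monotone convergence of the integral means as $\tau\to1^-$.
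\end{proof}

It remains to recognize the condition $\om\in\Dd$ from the tails of $\nu=\mug^p\om$. With a power of $1-r^2$ in place of $\mug^p$, the following splitting argument appears in \cite[Section~2]{ZG}. Its first half is also close to the proof in \cite{PdR} that $\nu\in\DDD$ when $\om\in\DDD$.

\begin{lemma}\label{le:tails}
Let $0<p<\infty$, $\mu\in\DDD$, and let $\om$ be a radial weight. Then $\om\in\Dd$ if and only if $\nug\asymp\mug^p\omg$ on $[0,1)$.
\end{lemma}

\begin{proof}
Clearly $\nug\le\mug^p\omg$. For $K>1$, splitting the integral $\nug(r)$ at $r_K$ gives
$$
\mug(r_K)^p\big(\omg(r)-\omg(r_K)\big)\le\nug(r)\le\mug(r)^p\big(\omg(r)-\omg(r_K)\big)+\mug(r_K)^p\omg(r).
$$
If $\om\in\Dd$, take $K$ with $\omg(r_K)\le\frac12\omg(r)$ for all $r$. Since $\mu\in\DD$, we have $\mug(r_K)\gtrsim\mug(r)$, and the left inequality yields $\nug\gtrsim\mug^p\omg$.

Conversely, suppose that $\nug\ge c\,\mug^p\omg$, where $0<c\le1$. Since $\mu\in\Dd$, there is $K$ with $\mug(r_K)^p\le\frac c2\mug(r)^p$ for all $r$. The right inequality then yields $\omg(r_K)\le(1-\frac c2)\omg(r)$, so $\om\in\Dd$.
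\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\om\in\DDD$. By Lemma~\ref{le:tails}, $\nug\asymp\mug^p\omg$, so $\nu$ inherits from $\mu$ and $\om$ both the doubling condition and \eqref{eq:check}. That is, $\nu\in\DDD$. In view of Lemma~\ref{le:symbol}, Proposition~\ref{pr:norm} applies with $(\lambda,\eta,\sigma)=(\kappa,\om,\nu)$ and with $(\lambda,\eta,\sigma)=(1/\kappa,\nu,\om)$. Therefore
$$
\|f\|_{A^p_\om}=\|T_\kappa D^\mu f\|_{A^p_\om}\lesssim\|D^\mu f\|_{A^p_\nu}=\|T_{1/\kappa}f\|_{A^p_\nu}\lesssim\|f\|_{A^p_\om},\quad f\in\Hol(\D),
$$
which is \eqref{eq:LP}.

Conversely, assume \eqref{eq:LP}. Then $\om\in\DD$ by Theorem~\ref{th:upper}, and \eqref{eq:test} shows that
$$
\nu_x\asymp\mu_x^p\,\om_x,\quad x\ge1.
$$
Both $\mu$ and $\om$ satisfy condition (iii) of Lemma~\ref{le:moments}, hence so does $\nu$. We may thus apply \eqref{eq:momtail} to all three weights, and the last display becomes $\nug\asymp\mug^p\omg$. By Lemma~\ref{le:tails}, $\om\in\Dd$, and so $\om\in\DDD$.
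\end{proof}

We close by noting that the first half of this proof never uses $\mu\in\Dd$. It therefore establishes \eqref{eq:LP} for all $0<p<\infty$, $\om\in\DDD$ and $\mu\in\DD$.

\end{document}
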